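# Near-Exact Maximin Share Allocations on Multi-graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much of her maximin share (MMS) can every agent be promised when each good interests only two agents? In such an instance, the $n$ agents are the vertices of a multi-graph and the goods are its edges. Christodoulou and Mastrakoulis (2025) showed that the answer is the whole share for additive valuations, and half of it for subadditive valuations. For XOS valuations they placed the answer between $2/3$ and roughly $1-2/n$. They also showed that it tends to $1$ if a conjecture on independent transversals holds.

We prove unconditionally that the answer is $1-\Theta(1/n)$. We show that (i) XOS agents on any multi-graph have a $(1-4/n)$-MMS allocation, (ii) when each good interests at most $r$ XOS agents, the best ratio is $1-\Theta(r/n)$, and (iii) for submodular agents on multi-graphs, the best ratio is $1-e^{-\Theta(n)}$.

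## 1 Introduction

We consider maximin share allocations of indivisible goods in instances described by multi-graphs. The maximin share, due to Budish [Bud11], extends cut-and-choose to many agents. It is the value an agent secures if she cuts the goods into $n$ bundles and is left with the worst one. An allocation is $\alpha$-MMS if it gives every agent an $\alpha$ fraction of this value.

Exact MMS allocations can fail to exist even for additive valuations [KPW18]. For richer valuations the loss is substantial. Ghodsi et al. [GHS+22] showed that no ratio above $3/4$ is possible for submodular valuations, and none above $1/2$ for XOS valuations. They also gave constant guarantees for both classes, and the XOS guarantee was recently raised to $5/16$ [LS26].

Stronger guarantees are possible when few agents compete for each good. In the *graphical* model of Christodoulou et al. [CFKS23], agents are vertices, goods are edges, and a good matters only to its endpoints. The model was introduced for envy-freeness up to any good (EFX). Bhaskar and Pandit [BP24] obtained EFX allocations on several classes of multi-graphs by running cut-and-choose between neighbours. Afshinmehr et al. [AAM+26] later covered all multi-graphs for cancellable valuations.

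Christodoulou and Mastrakoulis [CM25] initiated the study of MMS on multi-graphs. They proved that exact MMS allocations exist for additive valuations, and that $1/2$ is the best ratio for subadditive valuations (see also [Fei25]). For XOS valuations and $n\ge3$, they proved that the best ratio lies between

$$\frac23\qquad\text{and}\qquad 1-\frac1{\lceil n/2\rceil+1}.$$

This leaves open whether XOS agents must give up a constant fraction of their shares, or whether the loss vanishes as $n$ grows.

### 1.1 Our contribution

We show that the loss vanishes, and determine its order. Our results also apply to the *1-out-of-$d$* share, for which an agent cuts the goods into $d$ bundles instead of $n$.

1. On every multi-graph, all XOS agents can simultaneously receive a $1-4/d$ fraction of their 1-out-of-$d$ shares, however many agents there are. Taking $d=n$ gives a $(1-4/n)$-MMS allocation. This loss is optimal up to a factor of $2+o(1)$. Given the agents' cuts and supporting additive functions, a randomized polynomial-time algorithm comes arbitrarily close to the guarantee.

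2. If each good matters to at most $r$ agents, the fraction is $1-4(r-1)/d$, and the order $r/d$ of the loss is optimal. The same argument handles unequal entitlements.

3. For submodular agents on multi-graphs, the optimal loss lies between $n^{-4}(2e)^{-n}$ and $n2^{-n}$.

Thus the four standard valuation classes behave in four different ways on multi-graphs.

| Valuations | Best MMS ratio | Source |
|---|---|---|
| Additive | $1$ | [CM25] |
| Submodular | $1-e^{-\Theta(n)}$ | Theorems 11 and 12 |
| XOS | $1-\Theta(1/n)$ | Theorem 3, with the upper bound of [CM25] |
| Subadditive | $1/2$ | [CM25, Fei25] |

The plan of our algorithm resembles that of Bhaskar and Pandit [BP24]. Since only two agents care about a class of parallel edges, they let those two divide it by a two-agent protocol. They then assemble the allocation by resolving one vertex, together with its neighbours, at a time.

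Our algorithm has both features, with two differences. An XOS agent needs goods that belong together across her different neighbours, so she cuts all her edges at once, before any pair meets. In addition, a resolved vertex may be reopened, with a probability that grows as it approaches its permitted loss.

### 1.2 Comparison to work by Christodoulou and Mastrakoulis

Christodoulou and Mastrakoulis [CM25] also select one bundle from each agent's cut, using results on independent transversals. Their unconditional results include a $2/3$ fraction of the 1-out-of-$8\sqrt n$ share. Assuming a conjecture on independent transversals, they obtain a $1-1/\ell$ fraction with $O(n^{1-\epsilon})$ bundles. Theorem 3 obtains these two fractions with $12$ and $4\ell$ bundles respectively. It neither uses nor proves the conjecture. Our MMS ratio for XOS agents exceeds their $2/3$ when $n\ge13$, and our ratio for submodular agents does so when $n\ge4$.

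Several ideas in our proof have earlier sources. Awarding a contested good to the agent with the larger weight on it is standard for XOS valuations [DNS10]. Selecting one weighted bundle per agent and then sharing the overlaps is the relaxed matching problem of Bamas, Garg and Rohwedder [BGR21], who lose a doubly logarithmic factor. Our Lemma 4 is a weighted analogue of a theorem of Wanless and Wood [WW22], which gives an independent transversal when the block size is four times the largest average degree of a block. Bounding the probability of each execution record is familiar from algorithmic local lemmas [MT10, AIS19], and soft constraints appear in the local lemma of Scott and Sokal [SS05].

Our additional ingredient is a reopening rule that charges each conflict in proportion to its weight. It lets us treat one heavy conflict and many light ones in the same way, with no dependence on the number of neighbours.

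## 2 Notation and Preliminaries

**Multi-graphs.** An instance has a set $V$ of $n$ agents, numbered in a fixed order, and a finite set $E$ of goods. Each good has a nonempty set of *endpoints* in $V$. The instance has *rank* $r$ if no good has more than $r$ endpoints, and a multi-graph is an instance of rank $2$. We write $E_u$ for the goods with endpoint $u$, and $E_{u,w}=E_u\cap E_w$.

**Fair division.** Agent $u$ has a monotone valuation $v_u:2^E\to\mathbb R_{\ge0}$ with $v_u(\emptyset)=0$ and $v_u(S)=v_u(S\cap E_u)$ for all $S$. An allocation $A=(A_u)_{u\in V}$ is a partition of $E$. It is an *orientation* if $A_u\subseteq E_u$ for all $u$. The 1-out-of-$d$ share of $u$ is

$$\mu_u^d=\max_{(B_1,\dots,B_d)}\ \min_{s\in[d]}v_u(B_s),$$

where the maximum is over partitions of $E_u$. We call a maximizing partition a *cut* of $u$. The maximin share is $\mu_u^n$. Agents whose share is zero need nothing, and we leave them out of our selection procedures.

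**Valuation functions.** A valuation is *XOS* if it is the maximum of finitely many nonnegative additive functions. It is *submodular* if the marginal value $v(g\mid S)=v(S\cup\{g\})-v(S)$, for $g\notin S$, does not increase as $S$ grows. We use just one property of XOS valuations.

**Proposition 1.** *If $v$ is XOS and $v(B)>0$, there are weights $a_B(g)\ge0$ for $g\in B$, summing to $1$, such that $v(S)\ge a_B(S)\,v(B)$ for all $S\subseteq B$.*

*Proof.* Take an additive function that attains the maximum at $B$, and divide it by $v(B)$. ∎

**Cut and settle.** A *menu* for $u$ is a finite list of bundles contained in $E_u$, together with a probability distribution $p_u$ on the list. Each bundle is labelled by its owner and carries weights as in Proposition 1. The main example is a cut of $u$ with the uniform distribution.

Suppose distinct agents $u$ and $w$ pick bundles $B$ and $C$. They *settle* the goods in $B\cap C\subseteq E_{u,w}$ between themselves as follows. Agent $u$ *yields* $g$ to $w$ if $a_B(g)<a_C(g)$, or if the weights are equal and $u>w$. Otherwise $w$ yields $g$ to $u$. Let $\delta(B,C)$ be the total $a_B$-weight that $u$ yields. The *cost* of the settlement is

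$$c(B,C)=\delta(B,C)+\delta(C,B)=\sum_{g\in B\cap C}\min\{a_B(g),a_C(g)\}.$$

Let $\kappa(u,w)=\mathbb E[c(B,C)]$, where $B\sim p_u$ and $C\sim p_w$ are independent.

A *state* $T$ consists of a set $D(T)$ of *resolved* agents and a menu bundle $T_u$ for each $u\in D(T)$. It is *complete* if all participating agents are resolved. The *loss* of a resolved agent is

$$\ell_u(T)=\sum_{w\in D(T)\setminus\{u\}}\delta(T_u,T_w).$$

We write $T+B$ for the state in which the owner of $B$ is added with this bundle, and $T-w$ for the state with $w$ removed.

**Proposition 2.** *Every complete state $T$ gives an orientation $A$ with $v_u(A_u)\ge(1-\ell_u(T))\,v_u(T_u)$ for every participating agent $u$.*

*Proof.* Give $u$ the goods of $T_u$ that she yields to nobody. These sets are disjoint, because whenever two agents pick the same good, one of them yields it. Agent $u$ keeps weight at least $1-\ell_u(T)$, so Proposition 1 gives the bound. Assign each remaining good to any of its endpoints. ∎

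## 3 MMS Allocations for XOS Valuations in Multi-graphs

We begin with multi-graphs. By Proposition 2, it is enough to find a complete state in which every loss is small. Fix a permitted loss $\varepsilon>0$.

**Structures.** The *structure* of an unresolved agent $u$ consists of $u$, her resolved neighbours, and the edges joining her to them. Suppose $u$ proposes a bundle $B$. A resolved agent $w$ has *slack* $\varepsilon-\ell_w(T)$, and her *objection* to $B$ is

$$q_w=\frac{c(B,T_w)}{\varepsilon-\ell_w(T)}.$$

Only agents in the structure of $u$ can have a positive objection.

Each iteration treats the first unresolved agent, who proposes a random bundle from her menu. We treat the objections as probabilities, scaling them down if their sum exceeds one. Either the proposal is accepted, or exactly one objection is upheld. In the latter case the proposal is discarded, and the objector gives up her bundle as well.

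> **Algorithm 1: Cut-and-Settle**
>
> **Input:** a menu for each agent, and $\varepsilon>0$.
> **Output:** a complete state with all losses below $\varepsilon$.
>
> 1. Let $T$ be the empty state.
> 2. While $T$ is not complete:
>    - (a) Let $u$ be the first unresolved agent, and draw $B\sim p_u$.
>    - (b) Compute $q_w$ for each $w\in D(T)$, and let $Q=\sum_w q_w$.
>    - (c) Draw exactly one of the following outcomes.
>      - *Accept*, with probability $\max\{0,1-Q\}$: set $T\leftarrow T+B$.
>      - *Reopen $w$*, with probability $q_w/\max\{1,Q\}$: set $T\leftarrow T-w$.
> 3. Return $T$.

Call a state *valid* if all its losses are strictly below $\varepsilon$. The algorithm visits only valid states, so every slack is positive. Indeed, reopening an agent cannot increase the loss of another. Acceptance requires $Q<1$. In that case each resolved agent $w$ loses an additional $\delta(T_w,B)\le c(B,T_w)<\varepsilon-\ell_w(T)$, and the new agent loses at most $\sum_w c(B,T_w)\le\varepsilon Q<\varepsilon$.

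**Theorem 3.** *For every multi-graph with XOS agents and every $d\ge1$, there is an orientation $A$ with*

$$v_u(A_u)\ge\Big(1-\frac4d\Big)\mu_u^d\qquad\text{for all }u.$$

*In particular, a $(1-4/n)$-MMS allocation exists. Given the cuts and their weights, and $\eta\in(0,1]$, an orientation with ratio $1-4(1+\eta)/d$ can be found in expected time polynomial in the input size and $1/\eta$.*

The theorem rests on the following lemma. We state it for arbitrary menus and rank, since Section 4 uses it again.

**Lemma 4.** *Let $\rho>0$, and suppose that*

$$\sum_{w\ne u}\kappa(u,w)\le\rho\qquad\text{for every }u.\tag{1}$$

*If $\varepsilon=4(1+\eta)\rho$ with $\eta\in(0,1]$, then Algorithm 1 stops after $O(n/\eta)$ iterations in expectation. Consequently, there is a complete state in which every loss is at most $4\rho$.*

To prove the lemma, we show that once the outcomes so far are fixed, the distribution of the state is bounded by a multiple of a weighted product distribution. For a state $T$, define

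$$p(T)=\prod_{w\in D(T)}p_w(T_w),\qquad W(T)=\prod_{w\in D(T)}\max\Big\{0,\,1-\frac{\ell_w(T)}\varepsilon\Big\}.$$

Thus $0\le W(T)\le1$, and $W(T)>0$ exactly when $T$ is valid. The first two claims describe how $W$ interacts with the two kinds of outcome. In both, $T$ is valid, $B$ is a bundle of an unresolved agent, and $q_w$ and $Q$ are computed for $T$ and $B$.

**Claim 5.** $W(T)\max\{0,1-Q\}\le W(T+B)$.

*Proof.* We may assume that $Q<1$, in which case $T+B$ is valid. Separating the factor of the new agent from those of the others gives

$$\frac{W(T+B)}{W(T)}=\Big(1-\sum_{w\in D(T)}\frac{\delta(B,T_w)}{\varepsilon}\Big)\prod_{w\in D(T)}\Big(1-\frac{\delta(T_w,B)}{\varepsilon-\ell_w(T)}\Big).$$

Every factor lies in $(0,1]$. Using $\prod_i(1-x_i)\ge1-\sum_i x_i$, and then $\varepsilon\ge\varepsilon-\ell_w(T)$, the right side is at least

$$1-\sum_{w\in D(T)}\frac{\delta(B,T_w)+\delta(T_w,B)}{\varepsilon-\ell_w(T)}=1-Q.\qquad∎$$

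**Claim 6.** *For every $w\in D(T)$,*

$$W(T)\,q_w\le\frac{c(B,T_w)}{\varepsilon}\,W(T-w).$$

*Proof.* The slack in the denominator of $q_w$ cancels against the factor of $w$ in $W(T)$. Hence

$$W(T)\,q_w=\frac{c(B,T_w)}{\varepsilon}\prod_{z\in D(T)\setminus\{w\}}\Big(1-\frac{\ell_z(T)}\varepsilon\Big).$$

Since $\ell_z(T)\ge\ell_z(T-w)$, the product is at most $W(T-w)$. ∎

A *record* $h=(h_1,\dots,h_t)$ lists the outcomes of the first $t$ iterations. Each $h_k$ is either "accept" or the name of the reopened agent. We consider only records of positive probability. A record does not name any bundle. Nevertheless, it determines the set $D(h)$ of resolved agents, and $h_1,\dots,h_{k-1}$ determine the proposer $u_k$ in iteration $k$. Define

$$\gamma(h)=\prod_{k:\ h_k\ne\text{accept}}\frac{\kappa(u_k,h_k)}{\varepsilon}.$$

Let $P(h,T)$ be the probability that the run begins with record $h$ and is in state $T$ after these iterations.

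**Claim 7.** *For every record $h$ and every state $T$ with $D(T)=D(h)$,*

$$P(h,T)\le\gamma(h)\,p(T)\,W(T).$$

*In particular, the run begins with $h$ with probability at most $\gamma(h)$.*

*Proof.* We use induction on the length of $h$. For the empty record, both sides equal $1$. Otherwise, let $h'$ be $h$ without its last entry, and let $u$ be the last proposer. Invalid states have probability zero, so we need only consider valid preceding states.

Suppose the last outcome is an acceptance. Then the preceding state was $T-u$, and the proposal was $T_u$. With $Q$ computed for this state and proposal,

$$\begin{aligned}
P(h,T)&=P(h',T-u)\,p_u(T_u)\max\{0,1-Q\}\\
&\le\gamma(h')\,p(T)\,W(T-u)\max\{0,1-Q\}\\
&\le\gamma(h')\,p(T)\,W(T).
\end{aligned}$$

The first inequality is the induction hypothesis, and the second is Claim 5. Since $\gamma(h)=\gamma(h')$, this is the required bound.

Suppose instead that the last outcome reopens $w$. Then the preceding state was $T+C$ for some bundle $C$ of $w$, and $u$ proposed some bundle $B$. Write $q_w(B,C)$ for the resulting objection, which is an upper bound on the probability of reopening $w$. Summing over all $B$, and over all $C$ for which $T+C$ is valid,

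$$\begin{aligned}
P(h,T)&\le\sum_{B,C}P(h',T+C)\,p_u(B)\,q_w(B,C)\\
&\le\gamma(h')\,p(T)\sum_{B,C}p_u(B)\,p_w(C)\,W(T+C)\,q_w(B,C)\\
&\le\gamma(h')\,p(T)\,W(T)\sum_{B,C}p_u(B)\,p_w(C)\,\frac{c(B,C)}\varepsilon\\
&\le\gamma(h')\,\frac{\kappa(u,w)}{\varepsilon}\,p(T)\,W(T).
\end{aligned}$$

The second line is the induction hypothesis, and the third is Claim 6 applied to $T+C$. The last line equals $\gamma(h)\,p(T)\,W(T)$, which completes the induction.

For the final assertion, sum over the states $T$ with $D(T)=D(h)$. We have $W(T)\le1$, and the values $p(T)$ sum to $1$. ∎

It remains to count records.

*Proof of Lemma 4.* Fix $t\ge n$ and a set $F\subseteq[t]$. Consider the records of length $t$ whose reopenings occur exactly at the positions in $F$. The sum of $\gamma(h)$ over these records is at most $(\rho/\varepsilon)^{|F|}$. To see this, build the record one entry at a time. At a position outside $F$ there is one choice, which contributes a factor of $1$. At a position $k\in F$, the prefix determines $u_k$, and by (1) the possible factors $\kappa(u_k,w)/\varepsilon$ sum to at most $\rho/\varepsilon$.

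After these $t$ iterations, exactly $t-2|F|$ agents are resolved. Hence only sets with $|F|\ge(t-n)/2$ occur. There are at most $2^t$ such sets, and $\rho/\varepsilon<1$. By Claim 7, the number $N$ of iterations satisfies

$$\Pr[N\ge t]\le2^t\Big(\frac1{4(1+\eta)}\Big)^{(t-n)/2}=2^n(1+\eta)^{-(t-n)/2}\le2^{\,n-\eta(t-n)/2}.$$

The last step uses $1+\eta\ge2^\eta$ for $\eta\in[0,1]$. Beyond $t=n+2n/\eta$, this bound is at most $1$ and decreases geometrically with ratio $2^{-\eta/2}$. Therefore $\mathbb E[N]=O(n/\eta)$.

For every $\eta\in(0,1]$, we have thus found a complete state whose losses are all below $4(1+\eta)\rho$. There are finitely many complete states, so one of them has all losses at most $4\rho$. ∎

The theorem now follows by bounding the settlement costs.

*Proof of Theorem 3.* Let the menu of each agent be her cut into $d$ bundles, with the uniform distribution. For $g\in E_u$, let $a_u(g)$ be the weight of $g$ in the unique bundle of $u$ that contains it. Each bundle has total weight $1$, so $a_u(E_u)=d$.

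A good in $E_{u,w}$ is picked by both endpoints with probability $1/d^2$, and it then costs at most $a_u(g)$. In a multi-graph, the sets $E_{u,w}$ for different $w\ne u$ are disjoint. Hence

$$\sum_{w\ne u}\kappa(u,w)\le\frac1{d^2}\sum_{w\ne u}a_u(E_{u,w})\le\frac1d.$$

So (1) holds with $\rho=1/d$. Every bundle in the menu of $u$ has value at least $\mu_u^d$, and each iteration takes polynomial time. Lemma 4 and Proposition 2 now give both assertions. ∎

## 4 MMS Allocations for XOS Valuations in Hypergraphs

We next allow a good to have more than two endpoints. The algorithm needs no change, and contested goods are still settled in pairs. For a menu of $u$, let $x_u(g)$ be the probability that the drawn bundle contains $g$.

**Theorem 8.** *Suppose each XOS agent $u$ has a menu whose bundles all have value at least $z_u>0$. Let $\rho>0$ satisfy*

$$\sum_{w\ne u}x_w(g)\le\rho\qquad\text{for every }u\text{ and every }g\in E_u.$$

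*Then there is an orientation $A$ with $v_u(A_u)\ge(1-4\rho)z_u$ for all $u$.*

*Proof.* We have $c(B,C)\le\sum_{g\in B}a_B(g)\mathbf 1[g\in C]$. Taking expectations and summing over the other agents gives

$$\sum_{w\ne u}\kappa(u,w)\le\mathbb E_{B\sim p_u}\Big[\sum_{g\in B}a_B(g)\sum_{w\ne u}x_w(g)\Big]\le\rho.$$

Now apply Lemma 4 and Proposition 2. ∎

Theorem 8 also covers the *anyprice share* of Babaioff, Ezra and Feige [BEF21]. For an agent with entitlement $b_u$, this is the largest $z$ for which some distribution over bundles of value at least $z$ contains each good with probability at most $b_u$.

**Corollary 9.** *In every XOS instance of rank $r\ge2$, there is an orientation giving each agent $u$ at least*

$$\Big(1-\frac{4(r-1)}d\Big)\mu_u^d.$$

*For arbitrary entitlements, there is an orientation giving each agent a $1-4(r-1)\max_w b_w$ fraction of her anyprice share.*

*Proof.* For the first assertion, use uniformly random bundles of the cuts. For the second, use the distributions defining the anyprice shares, intersecting each bundle of $u$ with $E_u$. Every good of $E_u$ has at most $r-1$ other endpoints. Hence Theorem 8 applies with $\rho=(r-1)/d$ and $\rho=(r-1)\max_w b_w$ respectively. ∎

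For unrestricted instances, the capped-welfare argument of Ghodsi et al. [GHS+22] gives a loss of $(n-1)/d$. Corollary 9 replaces the number of agents by the rank. The next result shows that its dependence on $r$ and $d$ is the right one.

**Theorem 10.** *For all $2\le r\le\min\{n,d\}$, there is an XOS instance of rank $r$ with $n$ agents in which every allocation gives some agent $u$ with $\mu_u^d=1$ a value of at most $1-(r-1)/(3d)$.*

*Proof.* The goods are the points of $[d]^r$, and each has endpoints $1,\dots,r$. The other agents value nothing. For $u\le r$ and $s\in[d]$, let $B_{u,s}$ consist of the points whose $u$-th coordinate is $s$. Define

$$v_u(S)=\max_{s\in[d]}\frac{|S\cap B_{u,s}|}{d^{r-1}}.$$

This valuation is XOS, and $\mu_u^d=1$.

Given an allocation $A$, let $s_u$ attain the maximum for $A_u$. The sets $A_u\cap B_{u,s_u}$ are disjoint, and they lie in a union of $d^r-(d-1)^r$ points. Therefore

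$$\min_{u\le r}v_u(A_u)\le\frac dr\Big(1-\Big(1-\frac1d\Big)^r\Big)\le1-\frac{r-1}{2d}+\frac{(r-1)(r-2)}{6d^2}\le1-\frac{r-1}{3d}.$$

The middle step is the Bonferroni inequality $1-(1-x)^r\le rx-\binom r2x^2+\binom r3x^3$. The last step uses $r\le d$. ∎

Taking $d=n$, the best MMS ratio at rank $r$ is $1-\Theta(r/n)$ for all $2\le r\le n$.

## 5 MMS Allocations for Submodular Valuations in Multi-graphs

A submodular agent can combine parts of different bundles in her cut, and each part makes up some of what she still lacks. As a result, each pair of neighbours can simply divide its edges at random. The proof repeats the standard sampling argument for submodular functions (see [FMV11]) once for each bundle.

**Theorem 11.** *Every multi-graph with submodular agents has a $(1-n2^{-n})$-MMS orientation.*

*Proof.* Give each good independently to a uniformly random endpoint. Fix an agent $u$ with $\mu_u^n>0$, and let $B_1,\dots,B_n$ be her cut. The function $f(S)=\min\{1,v_u(S)/\mu_u^n\}$ is monotone and submodular, and $f(B_s)=1$ for every $s$. Let $R_s=A_u\cap(B_1\cup\dots\cup B_s)$, with $R_0=\emptyset$.

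Condition on $R_{s-1}$, and write $B_s=\{g_1,\dots,g_k\}$. By submodularity,

$$f(R_s)-f(R_{s-1})\ge\sum_{j:\ g_j\in A_u}f\big(g_j\mid R_{s-1}\cup\{g_1,\dots,g_{j-1}\}\big).$$

Over all $j$, these nonnegative marginal values sum to $1-f(R_{s-1})$. Each $g_j$ belongs to $A_u$ with probability at least $1/2$, independently of $R_{s-1}$. Thus

$$\mathbb E[1-f(R_s)]\le\tfrac12\,\mathbb E[1-f(R_{s-1})],$$

and so $\mathbb E[1-f(A_u)]\le2^{-n}$.

Summing over the agents, there is an outcome in which these nonnegative shortfalls total at most $n2^{-n}$. In that outcome, each shortfall is at most $n2^{-n}$. ∎

We finish by showing that the loss cannot decrease faster than exponentially.

**Theorem 12.** *For every $n\ge2$, there is a multi-graph with $n$ submodular agents, each with maximin share $1$, in which every allocation gives some agent a value of at most $1-n^{-4}(2e)^{-n}$.*

*Proof.* Each agent $u$ has $n$ bundles $B_{u,1},\dots,B_{u,n}$. For every two bundles of different agents, create one good that lies in exactly those two bundles, with the two owners as its endpoints. Every bundle then has $b=n(n-1)$ goods. Define

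$$v_u(S)=1-\prod_{s=1}^n\frac{|B_{u,s}\setminus S|}{b}.$$

This is the probability that $S$ meets a set formed by drawing one uniformly random good from each bundle of $u$. It is therefore a coverage function, and hence monotone and submodular. It is at most $1$, and equals $1$ on each bundle of $u$, so $\mu_u^n=1$.

Fix an allocation $A$, and call $|B_{u,s}\setminus A_u|/b$ the *deficit* of $B_{u,s}$. Two bundles of different agents share a good, so they cannot both have deficit zero. Hence there is an agent $u_0$ such that all bundles of the other agents have deficit at least $1/b$. There are exactly $b$ such bundles. List their deficits as $y_1\le\dots\le y_b$.

Consider the first $k$ bundles in this list, where $k>n$. Each shares a good with at least $k-n$ of the others. So at least $k(k-n)/2$ goods lie in two of these bundles, and each such good contributes to the deficit of at least one of the two. It follows that $k\,b\,y_k\ge k(k-n)/2$, or $y_k\ge(k-n)/(2b)$. Using $y_k\ge1/b$ for $k\le n$, we obtain

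$$\prod_{u\ne u_0}\big(1-v_u(A_u)\big)=\prod_{k=1}^b y_k\ge\frac{(b-n)!}{2^{b-n}\,b^b}\ge(2e)^{-b}\,b^{-n}.$$

The last step uses $(b-n)!\ge b!/b^n$ and $b!\ge(b/e)^b$. One of the $n-1$ factors on the left is therefore at least $(2e)^{-n}b^{-n/(n-1)}$. Since $b\le n^2$ and $n/(n-1)\le2$, this is at least $n^{-4}(2e)^{-n}$. ∎

## 6 Conclusion

On multi-graphs, the best MMS ratio is $1-\Theta(1/n)$ for XOS agents and $1-e^{-\Theta(n)}$ for submodular agents. Both classes thus come arbitrarily close to the exact guarantee for additive agents, while subadditive agents remain at $1/2$. Dividing goods within pairs, and resolving one vertex at a time, turns out to be useful for shares as well as for envy.

We have not determined the leading constant for XOS agents, which lies between $2$ and $4$. Our analysis uses only the average condition (1), and for independent transversals the factor $4$ is optimal under the corresponding average-degree condition [GKTW23]. Reaching $2$ may therefore require using the weight of each individual bundle more carefully. The exact ratio for small $n\ge5$ and the base of the exponential for submodular agents also remain open.
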